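\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{\partial}

\begin{document}

\title{Vortices at every frequency of the mass gap in parity and time
reversal invariant Maxwell-Dirac-Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that parity and time reversal invariant Maxwell-Dirac-Chern-Simons
theory, with critical magnetic moment and positive Chern-Simons coefficient,
has smooth, exponentially localized vortices for every winding number
$n\ge0$ and every frequency in the mass gap. Those of positive frequency
have strictly positive binding energy. The Liouville vortices proposed
earlier solve the field equations only if a four-fermion term with one
particular coupling is added. We show that this coupling is the exact
threshold for the existence of nodeless vortices of positive frequency.
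\end{abstract}

\maketitle

The Liouville equation yields exact vortices in nonrelativistic Chern-Simons
theory \cite{jp}, in Chern-Simons theory with Dirac fields \cite{ferm}, and
in the parity invariant doubling of the latter \cite{inva}. Hyun, Shin, Yee
and Lee \cite{hsyl} proposed that these profiles survive a Maxwell term, and
acquire binding energy, when the fermion has a critical magnetic moment.
Shin \cite{shin} carried this proposal over to a parity and time reversal
invariant model. Both papers let the frequency of the spinor depend on
position. Yee \cite{yee} later showed that a constant frequency requires a
four-fermion term with one special coupling, and that the binding energy
then vanishes. The established vortices of these models therefore exist at a
single coupling, lie at the edge of the mass gap, decay like a power, and
are unbound. To our knowledge no vortex is known in the model of
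Ref.~\cite{shin} itself, which has no four-fermion term. Here we construct
vortices in that model, and for all couplings on one side of Yee's value, at
every frequency in the gap. No small parameter is used.

The Lagrangian is ${\cal L}={\cal L}_++{\cal L}_-$, where
\begin{align}
{\cal L}_\pm={}&-\frac14F_\pm^{\mu\nu}F_{\pm,\mu\nu}
\pm\frac\kappa4\epsilon^{\mu\nu\tau}A_{\pm,\mu}F_{\pm,\nu\tau}
+\bar\psi_\pm(i\gamma_\pm^\mu\rd_\mu-m)\psi_\pm\nonumber\\
&+eA_{\pm,\mu}\big(J_\pm^\mu\pm l\,\epsilon^{\mu\nu\tau}\rd_\nu J_{\pm,\tau}\big)
+\frac\lambda2(\bar\psi_\pm\psi_\pm)^2 .
\label{lag}
\end{align}
Here $\psi_\pm$ are commuting two-component spinors,
$\gamma_\pm^\mu=(\pm\sigma_3,i\sigma_2,-i\sigma_1)$,
$J_\pm^\mu=\bar\psi_\pm\gamma_\pm^\mu\psi_\pm$, $m>0$, $e>0$ and
$\kappa\ne0$. The model of Ref.~\cite{shin} has $\lambda=0$. The metric is
$(+,-,-)$. We take $\epsilon^{012}=-1$, so that the upper-component
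Liouville profile is regular for $\kappa>0$, as in
Refs.~\cite{hsyl,shin,yee}. The other orientation reverses the signs of
$\kappa$ and $l$.

Parity and time reversal exchange the two sectors. Parity acts by
\be
\psi_\pm\to\sigma_1\psi_\mp(t,-x_1,x_2),\qquad
(A_0,A_1,A_2)_\pm\to(A_0,-A_1,A_2)_\mp(t,-x_1,x_2).
\label{par}
\ee
Since the sectors do not interact, it suffices to solve the $+$ sector, and
we drop its subscript.

Let $(\Lambda V)^\mu=\epsilon^{\mu\nu\tau}\rd_\nu V_\tau$ and $f=\Lambda A$.
On static divergence-free fields $\Lambda^2=\nabla^2$. With the Fierz
identity $J_\mu\gamma^\mu\psi=(\bar\psi\psi)\psi$, the field equations read
\be
(\kappa-\Lambda)f=-e(1+l\Lambda)J,\qquad
\gamma^\mu(i\rd_\mu+ea_\mu)\psi=m\psi,\qquad
a=A+lf+\frac\lambda eJ .
\label{eom}
\ee

We first show that a smooth solution of finite nonzero charge, one of whose
spinor components vanishes identically, can exist only if
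\be
l=-1/\kappa,\qquad \lambda=-e^2/\kappa^2 .
\label{yee}
\ee
Yee \cite{yee} obtained these conditions for a static ansatz with $A_0=0$.
We make no assumption on the gauge or the time dependence.

Let $\psi=(\chi,0)^T$; the other case is the same. Then $J^i=0$, so $J^0$ is
static. With $D_\mu=\rd_\mu-iea_\mu$, the Dirac equation becomes
$(iD_0-m)\chi=0$ and $(D_1+iD_2)\chi=0$. The second equation makes $\chi$
locally a nonvanishing multiple of a holomorphic function, so its zeros are
isolated. The commutator of the two equations then shows that $a$ has no
electric field. Hence $h=\Lambda a$ has $h^i=0$, and $h^0$ is static because
$\rd_\mu h^\mu=0$. Equations (\ref{eom}) give
\[
(\kappa-\Lambda)h=-e\big[1+(2l-\kappa\lambda/e^2)\Lambda
+(l^2+\lambda/e^2)\Lambda^2\big]J .
\]
The space components say that $h^0-e(2l-\kappa\lambda/e^2)J^0$ is constant.
The time component then becomes
\[
(l^2+\lambda/e^2)\nabla^2J^0+(1+2l\kappa-\kappa^2\lambda/e^2)J^0={\rm const}.
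\]
The Fourier transform of $J^0$ is continuous and not identically zero. So
the constant and both coefficients vanish, which is (\ref{yee}). In
particular the one-component configurations of Ref.~\cite{shin} are not
solutions, and a vortex of that model needs both components.

From now on $l=-1/\kappa$, as in Refs.~\cite{hsyl,shin,yee}. It is known
from scalar models \cite{torres} that the gauge field equation factorizes at
this value: $(\kappa-\Lambda)(f+eJ/\kappa)=0$. It is therefore solved by
$f=-eJ/\kappa$. This is the only possibility when $f$ and $J$ are static and
bounded, since $\kappa^2-\nabla^2$ has no bounded null vector. We are left
with
\be
f=-\frac e\kappa J,\qquad
\gamma^\mu(i\rd_\mu+eA_\mu)\psi
=\Big[m-\Big(\lambda+\frac{e^2}{\kappa^2}\Big)\bar\psi\psi\Big]\psi .
\label{red}
\ee

Let $n\ge0$ be an integer, $k_0=n+\frac12$, and let $u,v,k,\Omega$ be real
functions of $r$. For $\kappa>0$ we put
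\be
\psi=\frac{\sqrt\kappa}{e}
\begin{pmatrix}u\,e^{in\theta}\\ iv\,e^{i(n+1)\theta}\end{pmatrix}e^{-i\omega t},
\qquad eA_0=\Omega-\omega,\qquad eA_idx^i=(k_0-k)\,d\theta .
\label{ans}
\ee
For $\kappa<0$ we put
$\psi=e^{-1}|\kappa|^{1/2}(v\,e^{-i(n+1)\theta},\,iu\,e^{-in\theta})^Te^{i\omega t}$
and reverse the sign of $A_\mu$ in (\ref{ans}). In both cases (\ref{red})
becomes
\begin{align}
u'&=\frac{k-\frac12}{r}\,u-(\Omega+M)v, & k'&=-r\rho,\nonumber\\
v'&=-\frac{k+\frac12}{r}\,v+(\Omega-M)u, & \Omega'&=-2uv,
\label{ode}
\end{align}
where
\be
\rho=u^2+v^2,\qquad S=u^2-v^2,\qquad M=m-gS,\qquad
g=\frac1\kappa+\frac{\lambda\kappa}{e^2}.
\ee
Yee's coupling is $g=0$, and the model of Ref.~\cite{shin} has $g=1/\kappa$.

By a \emph{vortex of frequency $\omega$} we mean a solution of (\ref{ode})
whose fields are smooth at the origin, with $u>0$ for $r>0$,
$\Omega(\infty)=\omega$, and $\rho$ decaying exponentially. Let $E$ be its
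energy, $Q=\int J^0d^2x$ its charge and $\Phi=\int F_{12}\,d^2x$ its flux. We
prove the following three statements.

\medskip\noindent
(A) \emph{If $g>0$, there is a vortex for every $n\ge0$ and every
$\omega\in(-m,m)$. It has $\Omega>\omega$ and
$\rho=\exp[-2\sqrt{m^2-\omega^2}\,r+o(r)]$.}

\noindent
(B) \emph{If $g\le0$, there is no vortex with $0<\omega<m$.}

\noindent
(C) \emph{For $0<\omega<m$ the vortices constructed in (A) satisfy}
\be
0<{\rm sgn}(\kappa)\,E<mQ,\qquad 0<|\Phi|<4\pi(n+1)/e .
\label{bind}
\ee

Shooting arguments for the ungauged nonlinear Dirac equation go back to
Ref.~\cite{shoot}; see Ref.~\cite{plane} for the plane. Here there are two
shooting parameters, and the frequency is determined only at infinity. We
use the exit-set method of Wa\.zewski and a planar topological argument of
the kind introduced by McLeod and Serrin \cite{topo}. What is specific to
(\ref{ode}) is the function $K$ below and the estimates that go with it.

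Write $u=r^nU(r^2)$ and $v=r^{n+1}V(r^2)$. Then (\ref{ode}) is a regular
singular system in $r^2$ for $U$, $V$, $(k-k_0)/r^2$ and $\Omega$, with
exponents $0$, $-(n+1)$, $-1$ and $0$. It has a unique local solution,
analytic in $(r^2,\alpha,\beta)$, with
\be
U(0)=\alpha,\qquad\Omega(0)=\beta,\qquad
V(0)=\frac{\alpha\,[\beta-M(0)]}{2n+2}.
\label{data}
\ee
The corresponding fields are smooth at the origin. For $\alpha>0$ we have
$\rho>0$ at all $r>0$, by uniqueness for the linear equations for $(u,v)$.
Thus $k$ decreases strictly. We denote its zero, if there is one, by $r_0$.

Put $u=\sqrt\rho\cos\phi$ and $v=\sqrt\rho\sin\phi$ with $\phi(0)=0$, and
define
\be
p=\frac kr,\qquad
H=r\Big(\Omega\rho-mS+\frac g2S^2\Big)-2kuv,\qquad G=rH .
\label{H}
\ee
Then $H(0)=0$, and differentiation using (\ref{ode}) gives
\begin{align}
\phi'&=\Omega-m\cos2\phi-p\sin2\phi+g\rho\cos^22\phi
=\frac H{r\rho}+\frac g2\rho\cos^22\phi,\label{phi}\\
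(\ln r\rho)'&=2p\cos2\phi-2M\sin2\phi,\label{rho}\\
(rS)'&=2\rho\,(k-r\Omega\sin2\phi),\label{S}\\
H'&=2puv-\frac g2S^2,\qquad G'=r\rho\,(\Omega-m\cos2\phi),\label{HG}\\
(G-ruv)'&=r\big[2(\Omega+m)v^2-gS\rho\big].\label{vir}
\end{align}

To prove (A), fix $g>0$, $n$ and $\omega$, and set
$\delta_\pm=m\pm\omega>0$. Constants $C$, $c$, $C_j$, $c_j$ are positive and
depend only on $m,g,n,\omega$. Define
\be
K=H+\max(p,0)\,(\Omega-\omega).
\ee
By (\ref{HG}) and $p'=-\rho-k/r^2$,
\be
K'=\begin{cases}
-\frac g2S^2-(\rho+k/r^2)(\Omega-\omega), & k>0,\\
-\frac g2S^2+2puv, & k<0 .
\end{cases}
\label{K}
\ee
For $\alpha>0$ and $\beta>\omega$, the functions $u/r^n$, $\Omega-\omega$ and
$rK$ are positive at $r=0$ and continuous there in $(r,\alpha,\beta)$. Let
$(0,R)$ be the largest interval on which the solution exists and
\be
u>0,\qquad\Omega>\omega,\qquad K>0 .
\label{reg}
\ee
On this interval $|\phi|<\pi/2$. The proof has seven steps.

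\medskip\noindent
1) Signs. On $(0,R)$, and at $R$ if the solution extends that far,
\begin{align}
&k\ge0\ \text{ and }\ v\le0\quad\Longrightarrow\quad H<0,\label{sa}\\
&k\le0\quad\Longrightarrow\quad v>0\ \text{ and }\
\phi'\ge\tfrac g2\rho\cos^22\phi .\label{sb}
\end{align}
For (\ref{sa}), let $[r_1,r]$ be the largest interval ending at $r$ on which
$v\le0$. There $H'\le-\frac g2S^2$. If $r_1=0$, then $H(r)<0$ because $S\ne0$
near the origin. If $r_1>0$, then $\phi(r_1)=0$ and $\phi'(r_1)\le0$, so
$H(r_1)<0$ by (\ref{phi}), and again $H(r)<0$.

For (\ref{sb}), note that $H=K\ge0$ where $k\le0$. Thus $v(r_0)>0$ by
(\ref{sa}). Equation (\ref{phi}) gives the bound on $\phi'$, which keeps $v$
positive.

\medskip\noindent
2) Continuation and decay. Fix $r_1\in(0,R)$. The part of $[r_1,R)$ where
$k\ge0$ contributes at most $k_0/r_1$ to $\int\rho\,dr$. Where $k\le0$,
(\ref{sb}) gives
\[
\rho\le\rho\sin2\phi+\rho\cos^22\phi\le-\Omega'+2\phi'/g .
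\]
Since $\Omega>\omega$ and $\phi<\pi/2$, it follows that
$\int_0^R\rho\,dr<\infty$. So $\Omega$ and $p$ are bounded on $[r_1,R)$. By
(\ref{rho}),
\be
|\rho'|\le(2|p|+1/r+2m+2g\rho)\,\rho ,
\label{gron}
\ee
and hence $\rho$ is bounded too. If $R<\infty$, the solution therefore
extends beyond $R$.

If $R=\infty$, then $\rho$ and $\rho'$ are integrable, so $\rho\to0$. Also
$k=o(r)$, and $\Omega$ has a limit $\Omega_\infty\ge\omega$. Suppose that
$\Omega_\infty=\omega$. Then $\phi'=\omega-m\cos2\phi+o(1)$. At large $r$,
any value at which $\omega-m\cos2\phi\ne0$ can be crossed in one direction
only. So $\phi$ converges, and its limit is $\pm\phi_\infty$, where
$\phi_\infty=\frac12\arccos(\omega/m)$. By (\ref{rho}),
$(\ln r\rho)'\to\mp2\sqrt{m^2-\omega^2}$. Since $\rho\to0$ the upper sign
holds, and we have a vortex as in (A). It remains to find data with
$R=\infty$ and $\Omega_\infty=\omega$.

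\medskip\noindent
3) Exits. If $R<\infty$, one of $u$, $\Omega-\omega$, $K$ is negative
immediately after $R$. There are three cases.

If $u(R)=0$, then $\phi'=\Omega+m+g\rho>0$ at $R$, so $u$ changes sign. In
this case $K\ge H=r\rho(\Omega+m+\frac g2\rho)>0$ at $R$.

If $\Omega(R)=\omega$, then $H=K\ge0$ at $R$, so $v(R)>0$ by step 1. Unless
$u(R)=0$, this gives $\Omega'(R)<0$.

Otherwise $K(R)=0$, $u(R)>0$ and $\Omega(R)>\omega$. Then $K'<0$ just after
$R$, by (\ref{K}) and (\ref{sb}).

By continuous dependence on the data, the set where $R<\infty$ is open and
$R$ is continuous on it. The quadrant $\alpha>0$, $\beta>\omega$ is the
disjoint union of
\begin{align*}
X_K&=\{R<\infty,\ \Omega(R)>\omega,\ K(R)=0\}, &
X_\Omega&=\{R<\infty,\ \Omega(R)=\omega\},\\
X_u&=\{R<\infty,\ \Omega(R)>\omega,\ u(R)=0\}, &
X_\infty&=\{R=\infty\}.
\end{align*}
Since $K$ and $u$ cannot both vanish at $R$, the sets $X_K$ and $X_u$ are
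open. The set $X_\infty$ is relatively closed.

\medskip\noindent
4) Small tails. There is a constant $C_0\ge1$ with the following property.
If $r_1<R$ and $\eta=\rho(r_1)+1/r_1\le1/C_0$, then
\be
|\Omega-\Omega(r_1)|\le C_0\eta,\qquad u^2\le C_0\eta
\qquad\text{for } r_1\le r\le R .
\label{tail}
\ee
Indeed, the part of this range where $k\ge0$ has $\int\rho\,dr\le k_0\eta$.
There $\Omega$ changes by at most $k_0\eta$, and (\ref{gron}) with Gronwall's
inequality gives $\rho\le C\eta$. The part where $k\le0$ thus begins with
$u^2\le C\eta$, and $gC\eta\le\delta_+/2$ if $C_0$ is large. On this part
$\Omega'\le0$ and
\[
(u^2)'=\frac{2k-1}{r}\,u^2+(\Omega+M)\Omega'\le(\delta_+-gu^2)\,\Omega' .
\]
So $u^2$ does not increase, $(u^2)'\le\frac12\delta_+\Omega'$, and $\Omega$
falls by at most $2C\eta/\delta_+$. This proves (\ref{tail}). It has two
consequences.

First, \emph{a point of $X_\infty$ with $\Omega_\infty>\omega$ is not in the
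closure of $X_\Omega$.} For such a point choose $r_1$ so large that
$\eta<1/C_0$ and $\Omega(r_1)-C_0\eta>\omega$. Nearby data have $R>r_1$ and
satisfy the same two inequalities. By (\ref{tail}) they are not in
$X_\Omega$.

Second, \emph{given $\beta_1>m+\delta_-$, for all small $\alpha$ the segment
$\{\alpha\}\times(\omega,\beta_1]$ does not meet $X_\Omega$, and
$(\alpha,\beta_1)\notin X_K$.} As $\alpha\to0$, we have $\rho\to0$ and
$\Omega\to\beta$ on any fixed interval $[0,r_1]$, uniformly for
$\beta\in[\omega,\beta_1]$. Taking $r_1$ large and using (\ref{tail}), we get
\[
|\Omega-\beta|\le\delta_-/5,\qquad gu^2\le\delta_-/5\qquad\text{on }[0,R]
\]
for small $\alpha$. If $\beta\ge\omega+\delta_-/2$, then $\Omega$ never
reaches $\omega$. If $\beta<\omega+\delta_-/2$, then $\Omega-m+gu^2<0$. So $v$
is negative near the origin by (\ref{data}), and stays negative by
(\ref{phi}), whereas points of $X_\Omega$ have $v(R)>0$. Finally, for
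$\beta=\beta_1$ we have $\Omega>m$. Then $G'>0$ and $K\ge H>0$.

\medskip\noindent
5) The set $X_\infty$ is bounded. Let $R=\infty$. We bound in turn the charge
in $r\le2$, the function $G$, the integral $I(r)=\int_0^r\rho\,dr$, and the
data.

Suppose that $k(2)<-\delta_-(2+2/\delta_+)$. Then $p\le-\delta_-$ on
$[2,2+2/\delta_+]$. For $r\ge r_0$ the function $y=\cot\phi$ is positive and
nonincreasing, and (\ref{phi}) gives
\[
y'\le-\delta_++\delta_-y^2+2py .
\]
If $y(2)\le2$, then $y'\le-\delta_+$ on $[2,2+2/\delta_+]$, and $y$ reaches
zero, which is impossible. So $y>2$ on $[r_0,2]$. There $0<\phi<\frac12$ and
$\cos^22\phi>\frac13$, so (\ref{sb}) yields $\int_{r_0}^2\rho\,dr\le3/g$ and
$|k(2)|\le6/g$. In every case
\be
N=\int_0^2r\rho\,dr=k_0-k(2)\le C .
\ee

By (\ref{HG}), $G'\ge-\delta_-r\rho$. Fix $r_1\le1$. Then
$G\ge G(r_1)-\delta_-N$ on $[1,2]$. If this lower bound is positive,
(\ref{phi}) and the Schwarz inequality give
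\[
\pi\ge\int_1^2\frac{G}{r^2\rho}\,dr\ge\frac{G(r_1)-\delta_-N}{2N}.
\]
Hence $G\le C$ on $[0,1]$. Integrating the second equation of (\ref{HG}) over
$[0,1]$, we also obtain
\be
\int_0^1r\rho\,(\Omega-\omega)\,dr\le C,\qquad
\int_0^1r\rho\,|\Omega|\,dr\le C .
\label{avg}
\ee

Let $s=rS$, and consider radii with $r\le\min\{1,k_0/(8m)\}$ and
$k(r)\ge k_0/2$. Equations (\ref{S}) and (\ref{avg}) give $s\ge k_0I-C$. The
definition (\ref{H}), together with $G\le C$ and
$\Omega\rho-mS\ge-2m\rho$, gives
\[
\tfrac g2s^2\le C+r\rho\,(2mr+k\sin2\phi).
\]
So there is a constant $I_*$ such that, at those of these radii where
$I\ge I_*$,
\[
s\ge\tfrac12k_0I,\qquad
\tfrac g4s^2\le r\rho\,(2mr+k\sin2\phi)\le2k_0\,r\rho .
\]
Taking $I_*\ge32/g$, we get $0<\cos2\phi=s/(r\rho)\le\frac12$. Positivity of
the middle expression gives $\sin2\phi>-\frac12$. Therefore
$\sin2\phi\ge\sqrt3/2$, and
\be
rI'\ge c_1I^2,\qquad-\Omega'\ge\rho/2,\qquad c_1=gk_0/32 .
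\label{conc}
\ee
Enlarge $I_*$ so that $c_1I_*\ln2\ge1$.

Suppose that $I(r_a)=I_*$ at some
$r_a\le\min\{\frac12,k_0/(16m),k_0/(4I_*)\}$. Then
$k(r_a)\ge k_0-r_aI_*\ge\frac34k_0$. The first inequality of (\ref{conc})
cannot hold on all of $[r_a,2r_a]$, since it would force $1/I(2r_a)\le0$. So
$k(r_b)=k_0/2$ at some $r_b\le2r_a$. On $[r_a,r_b]$ the second inequality
gives $-\Omega'\ge-k'/(4r_a)$, whence $\Omega-\omega\ge[k-k(r_b)]/(4r_a)$.
Consequently
\[
\int_{r_a}^{r_b}r\rho\,(\Omega-\omega)\,dr
\ge\frac{[k(r_a)-k(r_b)]^2}{8r_a}\ge\frac{k_0^2}{128\,r_a}.
\]
By (\ref{avg}), $r_a\ge c$. We conclude that $I(r_*)\le I_*$ for a constant
$r_*>0$.

On $[0,r_*]$ we now have $|\Omega-\beta|\le I_*$ and $|k-k_0|\le I_*r$.
Integrating $\phi'\ge\beta-I_*-m-|p|$ over $[r_*/2,r_*]$ gives $\beta\le C$.
Then (\ref{S}) gives
\[
s'\ge2\rho\,(k_0-C_1r)\ge2s\,(k_0/r-C_1)
\qquad\text{for } r\le\min\{r_*,k_0/C_1\}.
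\]
Since $s\sim\alpha^2r^{2k_0}$ at the origin, we get
$r\rho\ge s\ge\alpha^2r^{2k_0}e^{-2C_1r}$ in this range. Thus
$c\alpha^2\le I_*$, and $X_\infty$ is bounded.

\medskip\noindent
6) Data with $\beta$ near $\omega$. Take the solution with $\alpha>0$ and
$\beta=\omega$. Choose $r_1$ so small that $u>0$, $k>0$ and
$\Omega<m\cos2\phi$ on $(0,r_1]$, both for this solution and for nearby data.
Then $H<0$ on $(0,r_1]$ by (\ref{HG}).

For $\beta=\omega$ we have $K\to0$ as $r\to0$. If $\Omega\ge\omega$ on
$(0,r_1]$, then $K(r_1)<0$ by (\ref{K}). Otherwise $K<H<0$ at a point where
$\Omega<\omega$. In either case $K$ is negative somewhere in $(0,r_1]$, and
this persists for nearby data. Nearby data with $\beta>\omega$ therefore have
$R<r_1$, $u(R)>0$ and $H(R)<0\le K(R)$. The last inequalities force
$\Omega(R)>\omega$, so these data lie in $X_K$.

\medskip\noindent
7) Winding number. By step 5, choose $\alpha_1$ and $\beta_1>m+\delta_-$ so
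that $\alpha<\alpha_1$ and $\beta<\beta_1$ on $X_\infty$. Choose
$\alpha_0<\alpha_1$ small, as in step 4. By step 6 and compactness, choose
$\beta_0\in(\omega,\beta_1)$ with
$[\alpha_0,\alpha_1]\times\{\beta_0\}\subset X_K$. We work in the rectangle
$\Pi=[\alpha_0,\alpha_1]\times[\beta_0,\beta_1]$, with $\alpha$ horizontal.
Its bottom side lies in $X_K$, its right and top sides miss $X_\infty$, and
its left side misses $X_\Omega$. Its upper left corner is in none of these
three sets, and so lies in $X_u$.

Assume that $\Omega_\infty>\omega$ at every point of $X_\infty\cap\Pi$. The
set $X_\Omega\cup X_\infty$ is closed in $\Pi$, so by step 4 the sets
$X_\Omega$ and $X_\infty$ are separately closed in $\Pi$. Let $T$ be the union
of $X_\infty\cap\Pi$ and the left side. Let $L$ be the union of
$X_\Omega\cap\Pi$ and the right and top sides. These closed sets meet only at
the upper left corner. With $d$ denoting distance, define on $\Pi$
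\[
Z=d(\cdot,\Pi\setminus X_K)-d(\cdot,\Pi\setminus X_u)
+i\,\big[d(\cdot,T)-d(\cdot,L)\big].
\]
The real part vanishes only on $X_\Omega\cup X_\infty$, and there the
imaginary part does not. So $Z$ is continuous and has no zero in $\Pi$.

On the other hand, ${\rm Re}\,Z>0$ on the bottom side, ${\rm Im}\,Z\ge0$ on
the right and top sides, $Z$ is real and negative at the upper left corner,
and ${\rm Im}\,Z\le0$ on the left side. Hence $Z$ winds once around the origin
along $\rd\Pi$, which is a contradiction. Some point of $X_\infty$ therefore
has $\Omega_\infty=\omega$, and (A) follows from step 2.

\medskip
We turn to (B). Let $g\le0$, and suppose there is a vortex with $0<\omega<m$.
The argument at the end of step 2 does not use the sign of $g$, and gives
$\phi\to\phi_\infty\in(0,\pi/4)$. Let $(r_1,\infty)$ be the largest half-line
on which $v>0$. On it $\sin2\phi>0$ and $\Omega>\omega$. We have
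$G(\infty)=0$. Also $G(r_1)\ge0$: either $r_1=0$, or $\phi'(r_1)\ge0$ and
(\ref{phi}) applies.

If $G\le0$ somewhere in $(r_1,\infty)$, then $G$ has an interior minimum with
$G\le0$. At that point $G'=0$, and $\phi'\le0$ by (\ref{phi}). So (\ref{HG})
gives
\[
G''=r\rho\,(2m\phi'-\rho)\sin2\phi<0,
\]
which is impossible at a minimum. Thus $G>0$ on $(r_1,\infty)$, and $\phi'>0$
wherever $\phi=\pi/4$ in this interval. Since $\phi_\infty<\pi/4$, it follows
that $S>0$ on $(r_1,\infty)$. By (\ref{vir}), $G-ruv$ then increases strictly
from a nonnegative value at $r_1$. But it tends to zero at infinity. This
contradiction proves (B).

It remains to prove (C). For a stationary solution the canonical energy is
$\int(i\psi^\dagger\rd_t\psi-{\cal L}_+)\,d^2x$. On solutions of (\ref{red})
the Maxwell term equals $-e^2(\bar\psi\psi)^2/(2\kappa^2)$, and the terms
containing $\psi$ sum to $-\lambda(\bar\psi\psi)^2/2$. The Chern-Simons term
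integrates to $-e\int A_0J^0d^2x$. Therefore
\be
E=\frac{2\pi\kappa}{e^2}\int_0^\infty\Big(\Omega\rho+\frac g2S^2\Big)r\,dr,
\qquad Q=\frac{2\pi|\kappa|}{e^2}\,q,\qquad\Phi=\frac e\kappa\,Q,
\label{EQ}
\ee
where $q=\int_0^\infty r\rho\,dr=k_0-k(\infty)$. Take a vortex constructed in
(A) with $\omega>0$. Since $\Omega>\omega$, we have ${\rm sgn}(\kappa)E>0$.

We claim that $S>0$ for $r>0$. The value $\phi=-\pi/4$ can occur only where
$k>0$. There $\phi'=\Omega+p>0$, so this value is never reached. Suppose that
$\phi$ first reaches $\pi/4$ at $r_1$. Then $w=\Omega-p$ satisfies
$w(r_1)=\phi'(r_1)\ge0$. Where $k>0$ we have
$w'=\rho(1-\sin2\phi)+k/r^2>0$, and where $k\le0$ we have $w\ge\Omega>0$. So
$w>0$ for $r>r_1$. By (\ref{phi}), $\phi-\pi/4$ obeys a linear first-order
equation with source $w$, and is therefore positive for $r>r_1$. This
contradicts $\phi_\infty<\pi/4$ and proves the claim.

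Integrating $G'$ over $(0,\infty)$ gives
$\int\Omega\rho\,r\,dr=m\int Sr\,dr$. Using this and then the integral of
(\ref{vir}), we find the binding energy
\be
mQ-|E|=\frac{2\pi|\kappa|}{e^2}\int_0^\infty\Big(2mv^2-\frac g2S^2\Big)r\,dr
=\frac{2\pi|\kappa|}{e^2}\int_0^\infty(m-\Omega+gS)\,v^2\,r\,dr .
\label{B}
\ee
The term containing $gS$ is strictly positive, so it suffices to show that
$\int(m-\Omega)v^2r\,dr\ge0$.

A critical point of $\Omega$ at $r>0$ is a zero of $v$. There step 1 gives
$H=ru^2(\Omega-m+\frac g2u^2)<0$, so $\Omega<m$. Hence the set of $r>0$ where
$\Omega>m$ is either empty, in which case we are done, or an interval
$(0,r_m)$. In the second case $G'>0$ on $(0,r_m)$. Let
$r_1\in(r_m,\infty]$ be the first positive zero of $G$, or infinity if there
is none. On $(0,r_1)$ we have $\phi'>0$ and $0<\phi<\pi/2$, so that
\[
\int_0^{r_1}(m-\Omega)v^2r\,dr\ge-\int_0^{r_1}G'\sin^2\phi\,dr
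=\int_0^{r_1}G\,\phi'\sin2\phi\,dr>0 .
\]
Beyond $r_1$ the integrand on the left is nonnegative. Thus $|E|<mQ$.

For the flux, (\ref{S}) gives $(r^2S)'=rS-(k^2)'+r^2(\Omega^2)'$.
Integration yields
\[
q\,(2k_0-q)+\int_0^\infty Sr\,dr=2\int_0^\infty(\Omega^2-\omega^2)\,r\,dr>0 .
\]
Since $\int Sr\,dr\le q$, we get $q<2k_0+1=2(n+1)$. By (\ref{EQ}) this
completes the proof of (\ref{bind}). The upper bound $4\pi(n+1)/e$ is the flux
of the Liouville vortex with the same winding number.

We now return to the model of Ref.~\cite{shin}, where $g=1/\kappa$. For
$\kappa>0$, statement (A) and the map (\ref{par}) give a finite-energy vortex
pair for all integers $n_\pm\ge0$ and all frequencies $\omega_\pm\in(-m,m)$.
The pair is parity invariant when one member is the mirror image of the
other. If both frequencies are positive, its energy is strictly less than the
rest energy $m(Q_++Q_-)$ of free fermions with the same charges. For
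$\kappa<0$, Ref.~\cite{shin} proposed lower-component vortices on the negative
frequency side of the gap. Statement (B) shows that no vortex of the form
considered here, with nodeless lower component, exists on that side.

These results concern circularly symmetric classical fields at
$l=-1/\kappa$. We have not proved uniqueness, nor the sign of (\ref{B}) for
$\omega\le0$. Because the classical Dirac energy is unbounded below, positive
binding energy does not by itself imply dynamical stability, and that
question remains open.

\end{document}
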